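# The broadcast time of randomized rumor spreading on the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the push protocol informs all vertices of the $n$-dimensional hypercube in $\kappa n+O(1)$ rounds, with exponential tails, for an explicit constant $\kappa\approx1.8895$. The value of this constant had been open since Feige, Peleg, Raghavan and Upfal proved an $O(n)$ bound in 1990. We also find the constants for pull and push–pull, with or without transmission failures. As a consequence we determine the limiting covering time of Richardson's model on the cube ($\approx1.4349$) and the limiting diameter of the corresponding first-passage metric ($\approx2.1281$).

## 1. Introduction

Let $Q_n=\{0,1\}^n$ be the hypercube, $d(\cdot,\cdot)$ the Hamming distance, and $|v|=d(0,v)$. Logarithms are natural, and $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$.

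### Previous results

In the *push protocol*, one vertex initially knows a rumor. In each round, every informed vertex tells a uniformly random neighbor. The *broadcast time* is the number of rounds until all vertices are informed.

On the complete graph with $N$ vertices the broadcast time is $\log_2N+\log N+O_{\mathbb P}(1)$ [FG, P]. On $Q_n$, Feige, Peleg, Raghavan and Upfal [FPRU] proved that it is $O(n)$. The bound of Elsässer and Sauerwald [ES] for regular graphs shows that it is at least $(1+\log2-o(1))n\approx1.693n$. Doerr and Kostrygin [DK, §1] write of the hypercube that "determining the leading constant is a major open problem". To my knowledge, even the existence of the constant was unknown.

The continuous-time analogue is *Richardson's model*. Give the edges of $Q_n$ independent $\mathrm{Exp}(1)$ lengths, and let $d_W$ be the resulting metric. The *covering time* is $\mathcal C_n=\max_vd_W(0,v)$, and the *diameter* is $\mathcal D_n=\max_{u,v}d_W(u,v)$.

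Martinsson [M2] showed that $d_W(0,v)\to\vartheta(\alpha)$ in probability for a single target with $|v|/n\to\alpha$. Here $\vartheta(0)=0$ and
$$(\sinh\vartheta)^\alpha(\cosh\vartheta)^{1-\alpha}=1 .$$
For the covering time, the best known bounds were
$$1.414\ldots-o(1)\le\mathcal C_n\le1.574\ldots+o(1).$$
The lower bound is due to Fill and Pemantle [FP]. The upper bound combines Bollobás and Kohayakawa [BK] with Martinsson [M1]. These two papers also give $\mathcal D_n\le2.267\ldots+o(1)$.

### The model

Fix $p,q\in[0,1]$ with $\lambda:=p+q>0$. In each round, every vertex $x$ calls a uniformly random neighbor $y$. Independently of $y$, the call carries a *push mark* with probability $p$ and a *pull mark* with probability $q$. The two marks may have any fixed joint law, and different calls are independent.

A push mark *opens* the arrow $x\to y$ for that round, and a pull mark opens $y\to x$. Let $I_0=\{0\}$. Let $I_t$ consist of $I_{t-1}$ and the heads of all arrows that are open in round $t$ and have their tail in $I_{t-1}$. The broadcast time is
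$$\mathcal T_n=\min\{t:I_t=Q_n\}.$$
Push, pull and push–pull are the cases $(p,q)=(1,0)$, $(0,1)$ and $(1,1)$.

### New results

Put $L(s)=\log\coth s$ and
$$G(\alpha,\tau,s)=\tau\log\frac{\lambda\tau}{s}-\tau+\frac s\lambda+\log\cosh s-\alpha L(s).\tag{1}$$
For $0<\alpha\le1$, let $\theta(\alpha)=\theta_\lambda(\alpha)$ be the unique $\tau>\alpha$ with $\min_{s>0}G(\alpha,\tau,s)=0$ (see Lemma 4). Put $\theta(0)=0$ and
$$\rho=p-\log(1-q)\in(0,\infty],\qquad \kappa(p,q)=\max_{0\le\alpha\le1}\Big(\theta(\alpha)+\frac{H(\alpha)}\rho\Big).$$

**Theorem 1 (push).** Let $q=0$ and $0<p\le1$. There are $c,C>0$ such that, for all large $n$ and all $y\ge0$,
$$\mathbb P\big(|\mathcal T_n-\kappa(p,0)\,n|>y\big)\le Ce^{-cy}.$$
In particular, $\mathbb E\mathcal T_n=\kappa(p,0)\,n+O(1)$.

**Theorem 2 (all protocols).** For all $p,q$ as above, $\mathcal T_n/n\to\kappa(p,q)$ in probability. If $q<1$, then $\mathbb P(|\mathcal T_n-\beta_n(\rho)|>y)\le Ce^{-cy}$ for all large $n$ and all $y\ge 0$, where
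$$\beta_n(\rho):=\frac1\rho\log\sum_{k=0}^n\binom nke^{\rho n\theta(k/n)}=\kappa(p,q)\,n+O(\log n).$$

**Theorem 3 (Richardson's model).** Let $\kappa_R=\max_{\alpha}(\vartheta(\alpha)+H(\alpha))$. Then $\mathcal C_n\to\kappa_R$ and $\mathcal D_n\to\kappa_R+\log2$ in probability.

Numerical evaluation gives the following values, which are not used in the proofs.

| Quantity | Constant |
|---|---|
| Push | $\kappa(1,0)\approx1.8895$, attained at $\alpha\approx0.696$ |
| Pull | $\kappa(0,1)=\theta_1(1)\approx1.5075$ |
| Push–pull | $\kappa(1,1)=\theta_2(1)\approx1.0867$ |
| Richardson covering time | $\kappa_R\approx1.4349$ |
| Richardson diameter | $\kappa_R+\log2\approx2.1281$ |

The formula has a simple meaning. A typical vertex at distance $\alpha n$ is informed at about time $\theta(\alpha)n$. There are about $e^{H(\alpha)n}$ such vertices, and the unluckiest receives no arrow for a further $H(\alpha)n/\rho$ rounds.

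### Method and credit

The plan comes from Zhang's work [Z] on cover times of branching random walks on Hamming graphs. There, a second-moment estimate shows that each particle's descendants hit a given target by the first-moment time with probability bounded below. One then grows an early population of $M$ particles, for a time depending on the target. Their descendant clusters are independent, so the target is missed with probability at most $e^{-cM}$.

Rumor spreading has no independent clusters, since all copies of the rumor at a vertex use the same calls. Our main step, Proposition 7, shows that the bound $e^{-cM}$ holds anyway, for $M$ distinct sources paired with $M$ distinct targets. We then run Zhang's bootstrap from both ends, choosing $M$ according to the delay suffered at the target.

Three other ideas are borrowed. Controlling all segments of a conditioned walk is in the spirit of [M2]. Backward exploration appears in [DFS], and growth through a sequence of target sizes in [DK]. Our lower bounds refine the waiting-time argument behind the bound of [FP].

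## 2. Preliminaries

Throughout, $n$ is large. The constants $c,C>0$ may change from line to line. They depend only on $p,q$ and on explicitly fixed parameters. Besides the Efron–Stein inequality, we use three published results.

**Suen's inequality** [J, Theorem 3]. Let $(E_i)$ be finitely many events with a dependency graph $\sim$. This means that disjoint subfamilies with no edge between them are independent. Put
$$\mu=\sum_i\mathbb P(E_i),\qquad\Delta=\sum_{\{i,j\}:\,i\sim j}\mathbb P(E_i\cap E_j),\qquad\delta=\max_i\sum_{j\sim i}\mathbb P(E_j).$$
Then $\mathbb P(\text{no }E_i\text{ occurs})\le\exp\big(-\min\{\mu^2/(8\Delta),\ \mu/(6\delta),\ \mu/2\}\big)$.

**Hoeffding's inequality** [Ho]. Order a list uniformly at random, where a fraction $f$ of its items is marked. The number of marked items in $\ell$ given positions deviates from $f\ell$ by at least $\varepsilon\ell$, in a given direction, with probability at most $e^{-2\varepsilon^2\ell}$.

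**Edge isoperimetry** [Ha]. At least $|S|(n-\log_2|S|)$ edges leave any nonempty $S\subseteq Q_n$.

We also need a property of $L$. Since $-L'(s)=\coth s-\tanh s=2\sinh L(s)\ge2L(s)$,
$$L(us)\ge e^{2s(1-u)}L(s)\ge\big(1+2s(1-u)\big)L(s)\qquad(0<u\le1).\tag2$$
Define
$$F(\alpha,s)=s/\lambda+(1-\alpha)s\tanh s+\alpha s\coth s .$$

**Lemma 4.** The function $\theta$ is well defined, smooth on $(0,1]$, and continuous at $0$. Let $s=s(\alpha)$ minimize $G(\alpha,\theta(\alpha),\cdot)$, and let $\chi=\log(\lambda\theta/s)$. Then $s(\alpha)$ is smooth, $\chi>0$, and
$$G(\alpha,\theta,s)=0,\qquad\theta=F(\alpha,s),\qquad\theta'=L(s)/\chi>0.\tag3$$
Moreover $s\le\vartheta(\alpha)<1$, $L(s)>1/3$, and $\lambda\theta(\alpha)\le\vartheta(\alpha)+2\lambda$.

*Proof.* We have $s\,\partial_sG=F-\tau$. Also $\partial_sF\ge1/\lambda$ and $F(\alpha,0+)=\alpha$. So for $\tau>\alpha$ there is a unique minimizer, given by $F(\alpha,s)=\tau$. The minimum value $\Phi(\alpha,\tau)$ is smooth, with
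$$\partial_\tau\Phi=\log(\lambda\tau/s)>0,\qquad\partial_\alpha\Phi=-L(s).$$

As $s\to0$, we have $G(\alpha,\alpha,s)\to\alpha\log(\lambda\alpha/e)<0$. Hence $\Phi<0$ for $\tau$ near $\alpha$. The first three terms of (1) have a nonnegative sum, so
$$G\ge\log\cosh s-\alpha L(s)\ge\log\sinh s.$$
Hence $\Phi\to\infty$ as $\tau\to\infty$. This proves existence and uniqueness. The implicit function theorem gives smoothness and (3).

At the root, $\log\cosh s\le\alpha L(s)$. This says that $s\le\vartheta(\alpha)\le\operatorname{arsinh}1<1$, so $L(s)\ge\log\sqrt2>1/3$. As $\alpha\to0$ we get $s\to0$, and so $\theta=F(\alpha,s)\to0$. Finally, $\lambda\theta\le s+\lambda s\coth s\le\vartheta+2\lambda$. ∎

## 3. Counting walks

A *walk* of length $\ell$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_\ell)$ in which each step either *stays* or *moves* along an edge. Give stays weight $1$ and moves weight $\lambda/n$. Let $w(\gamma)$ be the product of the step weights.

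A walk is *open* if, for each move $t$, the arrow $\gamma_{t-1}\to\gamma_t$ is open in round $t$. Thus $v\in I_\ell$ exactly when there is an open walk of length $\ell$ from $0$ to $v$. An arrow is open with probability $\lambda/n-pq/n^2$, and rounds are independent. So
$$(1-1/n)^\ell\,w(\gamma)\le\mathbb P(\gamma\text{ is open})\le w(\gamma).\tag4$$

Let $m_\ell(d)$ be the total weight of the walks of length $\ell$ between two given vertices at distance $d$. If $A$ is the adjacency matrix, then $(I+\lambda A/n)^\ell\le e^{\lambda\ell A/n}$ entrywise. Therefore
$$m_\ell(d)\le\cosh^n(\lambda\ell/n)\tanh^d(\lambda\ell/n)\le e^{\lambda^2\ell^2/(2n)}(\lambda\ell/n)^d.\tag5$$

Write $T(k)=\lfloor n\theta(k/n)\rfloor$. In Sections 3–5 we fix $\alpha_0>0$, let $\alpha_0n\le k\le n$, and abbreviate
$$\alpha=k/n,\qquad\theta=\theta(\alpha),\qquad s=s(\alpha),\qquad T=T(k),\qquad\nu=\alpha/\theta<1.$$
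The numbers $\theta,s,\nu$ are bounded away from $0$ and $\infty$. All estimates are uniform in $k$.

**Lemma 5.**

(a) We have $m_T(k)\ge c$, and $m_\ell(k)\le Ce^{-c(T-\ell)}$ for $0\le\ell\le T$.

(b) Fix $B\ge0$. Suppose that $0\le\ell\le T$,
$$d\ge(1-s/3)\nu\ell-B,\qquad\text{and}\qquad d\ge k-(1+2s/5)\nu(T-\ell)-B.$$
Then $m_\ell(d)\le C_B\,e^{-c\min(\ell,T-\ell)}$.

*Proof.* For $z>0$, take independent variables $\xi_0,\dots,\xi_n$ with sum $\xi$, as follows. The variable $\xi_0$ is Poisson$(nz/\lambda)$. For $i\ge1$, the variable $\xi_i$ is Poisson$(z)$ conditioned to be odd if $i\le d$, and even if $i>d$.

The walks of length $\ell$ with $j_0$ stays and $j_i$ flips of coordinate $i$ have total weight $(\lambda/n)^{\ell-j_0}\,\ell!/\prod_ij_i!$. For counts of the correct parities, this is proportional to $\mathbb P(\xi_i=j_i\text{ for all }i)$. Summing gives, for $\ell\ge1$,
$$m_\ell(d)=\frac{\ell!}{(\ell/e)^\ell}\;\mathbb P(\xi=\ell)\;e^{nG(d/n,\ell/n,z)}.\tag6$$

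First take $d=k$, $\ell=T$ and $z=s$. By (3), the exponent is $O(1)$ and $\mathbb E\xi=n\theta$. By Chebyshev's inequality, $\xi-\xi_0$ is within $C\sqrt n$ of its mean with probability at least $1/2$. Each value within $C\sqrt n+1$ of $\mathbb E\xi_0$ is taken by $\xi_0$ with probability at least $c/\sqrt n$. Hence
$$\mathbb P(\xi=T)\ge c/\sqrt n,\tag7$$
and Stirling's formula gives $m_T(k)\ge c$.

For the upper bounds, put $u=\ell/(n\theta)$ and $\bar u=1-u$, and take $z=us$. Then $\xi_0$ has mean of order $\ell$, so $\mathbb P(\xi=\ell)\le\max_j\mathbb P(\xi_0=j)\le C/\sqrt\ell$. From $G(\alpha,\theta,s)=0$ and the convexity of $\log\cosh$,
$$G(d/n,u\theta,us)=u\alpha L(s)-u\log\cosh s+\log\cosh(us)-\tfrac dnL(us)\le u\alpha L(s)-\tfrac dnL(us).$$
With (2) and (6), this gives
$$m_\ell(d)\le C\exp\big\{-L(s)\,[(1+2s\bar u)d-uk]\big\}.\tag8$$
This bound also holds for $\ell=0$. Note that $uk=\nu\ell$ and $\bar uk\ge\nu(T-\ell)$. Taking $d=k$ completes (a).

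For (b), suppose first that $\ell\le T/2$. Then $\bar u\ge1/2$, and the bracket in (8) is at least
$$\big((1+s)(1-s/3)-1\big)\nu\ell-2B\ge s\nu\ell/3-2B.$$
If $\ell>T/2$, then $\bar u\le0.51$ and $d\ge k(1-\bar u-\frac25s\bar u)-B$. The bracket is then at least
$$ks\bar u\big(2(1-\bar u)-\tfrac25(1+2s\bar u)\big)-3B\ge s\nu(T-\ell)/10-3B.\qquad∎$$

## 4. Good walks

Let $\gamma$ be a walk of length $T$. For a move $t$, write $e_t=\{\gamma_{t-1},\gamma_t\}$. For moves $t<t'$, put
$$K(t,t')=\sum_{x\in e_t}\sum_{y\in e_{t'}}m_{t'-t-1}(d(x,y)).$$
Call $t,t'$ *consecutive* if there is no move between them. In that case $K(t,t')\ge1$, because of the walk that stays at $\gamma_t$. Define
$$K'(t,t')=K(t,t')-\mathbf 1\{t,t'\text{ consecutive}\}\ge0,\qquad R(\gamma)=\sum_{t<t'}K'(t,t'),$$
where $K'=0$ unless both steps are moves. The quantity $R(\gamma)$ controls the ways in which another walk can leave $\gamma$ and rejoin it.

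**Lemma 6.** There are $c_1,C_1>0$ with the following property. Call $(\ell,d)$ *admissible* if
$$d\ge c_1\ell-C_1\qquad\text{and}\qquad m_\ell(d)\le C_1e^{-c_1\min(\ell,T-\ell)}.$$
For any $a,b$ at distance $k$, there is a set $\Gamma(a,b)$ of walks of length $T$ from $a$ to $b$, of total weight between $c$ and $C$, in which every $\gamma$ satisfies:

1. $(\ell,d(a,\gamma_\ell))$ and $(T-\ell,d(\gamma_\ell,b))$ are admissible for all $0\le\ell\le T$;
2. $R(\gamma)\le C$.

*Proof.* Choose a walk from $a$ to $b$ with probability $w(\gamma)/m_T(k)$. By Lemma 5(a), it suffices to show that both properties hold with probability at least $1/2$.

The step counts of this walk are the variables $(\xi_i)$ above, with $d=k$ and $z=s$, conditioned on $\xi=T$. Given the counts, the order of the steps is uniform.

*Step 1: the counts.* Call a step *single* if it flips a coordinate that the walk flips exactly once. Call it *relevant* if it flips a coordinate in which $a$ and $b$ differ. Before conditioning on $\xi=T$:

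- the number of single steps has mean $ks/\sinh s\ge(1-s/6)k$;
- the number of relevant steps has mean $ks\coth s\le(1+s/3)k$;
- $\sum_{i\ge1}\xi_i^2$ has mean $O(n)$.

All three have variance $O(n)$. By Chebyshev's inequality and (7), the following holds with conditional probability $1-O(n^{-1/2})$. The fraction of single steps is at least $(1-s/4)\nu$, the fraction of relevant steps is at most $(1+3s/8)\nu$, and $\sum_{i\ge1}\xi_i^2\le Cn$. Fix such counts.

*Step 2: long blocks and end blocks.* Call a block of $\ell$ successive steps *balanced* if it has at least $(1-s/3)\nu\ell$ single steps and at most $(1+2s/5)\nu\ell$ relevant steps. By Hoeffding's inequality, a given block is unbalanced with probability at most $2e^{-c\ell}$.

Put $\Lambda=\log^2n$, and let $\ell_0$ be a large constant. With probability at least $0.9$, all blocks of length at least $\Lambda$ are balanced, and so are all initial and final blocks of length at least $\ell_0$.

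On this event, let $0\le i\le j\le T$ and $\ell=j-i$. Suppose that $i=0$, or $j=T$, or $\ell\ge\Lambda$. The distance $d(\gamma_i,\gamma_j)$ is at least the number of single steps in $(i,j]$. It is also at least $k$ minus the number of relevant steps outside $(i,j]$. So every $d\ge d(\gamma_i,\gamma_j)-2$ satisfies both hypotheses of Lemma 5(b), with $B=2\ell_0+2$.

This proves property 1. It also shows that the pairs with $\ell=t'-t-1\ge\Lambda$ contribute to $R(\gamma)$ at most
$$C\sum_{\Lambda\le\ell\le T}(T-\ell)\,e^{-c\min(\ell,T-\ell)}\le C.$$

*Step 3: short blocks.* Here we condition only on the counts. Fix $t<t'$ with $\ell=t'-t-1<\Lambda$. By (5),
$$m_\ell(0)\le1+C\ell^2/n,\qquad m_\ell(d)\le2(\lambda\ell/n)^d.$$
Let $\mathcal S$ be the event that at most one single step lies strictly between $t$ and $t'$. Then $\mathbb P(\mathcal S)\le Ce^{-c\ell}$. When $t$ and $t'$ are both moves, there are three cases.

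- *$\mathcal S$ fails.* All four distances in $K(t,t')$ are at least $2$, so $K'\le C\Lambda^2/n^2$.
- *$\mathcal S$ holds, and no coordinate is flipped twice in steps $t,\dots,t'$.* If $t,t'$ are consecutive, the four distances are $0,1,1,2$. Otherwise all four are at least $1$. Either way, $K'\le C\ell^2/n$.
- *$\mathcal S$ holds, and some coordinate is flipped twice in these steps.* Then $K'\le8$.

We bound the probability of the third case. Two given steps flip the same coordinate with probability at most $\sum_{i\ge1}\xi_i^2/(T(T-1))\le C/n$. Given these two steps, neither of which is single, the other steps are in uniform order. So $\mathcal S$ still has probability at most $Ce^{-c\ell}$. The third case therefore has probability at most $C(\ell+2)^2e^{-c\ell}/n$.

Altogether,
$$\mathbb EK'(t,t')\le C\Lambda^2/n^2+C(\ell+2)^2e^{-c\ell}/n.$$
The sum over $t\le T$ and $\ell<\Lambda$ is $O(1)$. By Markov's inequality, the short pairs contribute at most $C$ to $R(\gamma)$ with probability at least $0.9$. The events of the three steps hold together with probability at least $0.8-o(1)$. ∎

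## 5. A substitute for independent clusters

**Proposition 7.** Let $1\le M\le n^2$. Let $a_1,\dots,a_M$ be distinct, let $b_1,\dots,b_M$ be distinct, and suppose that $d(a_j,b_j)=k\ge\alpha_0n$ for all $j$. Then
$$\mathbb P\big(\text{for no }j\text{ is there an open walk of length }T(k)\text{ from }a_j\text{ to }b_j\big)\le e^{-cM}.$$

*Proof.* We apply Suen's inequality to the events "$\gamma$ is open", for $\gamma\in\Gamma=\bigcup_j\Gamma(a_j,b_j)$. By (4) and Lemma 6, $\mu\ge cM$ and $\sum_{\gamma\in\Gamma}w(\gamma)\le CM$.

For distinct walks, write $\gamma\sim\gamma'$ if in some round both move, along edges that have a common vertex. Whether an arrow is open depends only on the calls of its two endpoints in that round. So $\sim$ is a dependency graph. It remains to prove $\delta\le C$ and $\Delta\le CM$.

Fix $\gamma\in\Gamma$. Let $\hat m_\ell(x,y)$ equal $m_\ell(d(x,y))$ if $(\ell,d(x,y))$ is admissible, and $0$ otherwise. Let $P_\ell=\{\gamma_{\ell-1},\gamma_\ell,\gamma_{\ell+1}\}$, omitting undefined entries. Put
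$$U_j(\ell)=\sum_{x\in P_\ell}\hat m_\ell(a_j,x),\qquad V_j(\ell)=\sum_{x\in P_\ell}\hat m_{T-\ell}(x,b_j),\qquad\Sigma=\sum_{j=1}^M\sum_{\ell\le\ell'}U_j(\ell)V_j(\ell').$$

*Step 1: $\Sigma\le C$.* Admissibility gives $\sum_\ell U_j(\ell)\le C$ and $\sum_\ell V_j(\ell)\le C$ for each $j$. If $\ell\le\ell'$, then $\ell\le T/2$ or $\ell'\ge T/2$. By the symmetry between the two ends, it suffices to show that
$$\sum_j\sum_{\ell\le T/2}\sum_{x\in P_\ell}\hat m_\ell(a_j,x)\le C.$$

The terms with $\ell\ge\Lambda$ total at most $CMe^{-c\Lambda}=o(1)$. By (5), the terms with $\ell<\Lambda$ and $d(a_j,x)\ge3$ total at most $CM\Lambda^4/n^3=o(1)$.

In the remaining nonzero terms $d(a_j,x)\le2$, so admissibility forces $\ell\le(C_1+2)/c_1$. Since the $a_j$ are distinct, $\sum_j\hat m_\ell(a_j,x)\le(1+\lambda)^\ell$ for each $x$. So these terms total $O(1)$.

*Step 2: $\delta\le C$.* If $\gamma'\sim\gamma$, then $\gamma'_\ell\in P_\ell$ for some $\ell$. Split $\gamma'$ at that time and use property 1 of Lemma 6. This gives
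$$\sum_{\gamma'\sim\gamma}w(\gamma')\le\sum_j\sum_\ell U_j(\ell)V_j(\ell)\le\Sigma.\tag9$$

*Step 3: $\Delta\le CM$.* In a given round, two arrows on different edges are both open with probability at most $(\lambda/n)^2$. Indeed, each arrow is opened by one of two events, of probabilities $p/n$ and $q/n$, each concerning a single call. Two such events for different edges are disjoint if they concern the same caller, and independent otherwise.

Let $S$ be the set of rounds in which $\gamma$ and $\gamma'$ move along the same edge, in either direction. Let $w_S(\gamma')$ be the product of the step weights of $\gamma'$ outside $S$. Then
$$\mathbb P(\gamma\text{ and }\gamma'\text{ are open})\le w(\gamma)\,w_S(\gamma').$$

By (9), the walks $\gamma'\sim\gamma$ with $S=\emptyset$ contribute at most $\Sigma$ to $\sum_{\gamma'\sim\gamma}w_S(\gamma')$. Now fix $j$ and $S=\{t_1<\dots<t_r\}$. Cut $\gamma'\in\Gamma(a_j,b_j)$ at the steps in $S$. The resulting pieces determine $\gamma'$, so these walks contribute at most
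$$U_j(t_1-1)\,\prod_{i=1}^{r-1}K(t_i,t_{i+1})\;V_j(t_r).$$

We sum the middle product over all $S$ with given first and last elements. Expand each factor as $K=\mathbf 1\{\text{consecutive}\}+K'$. A nonzero term is determined by the set of pairs at which $K'$ is chosen, because every other link goes to the next move of $\gamma$. So the sum is at most
$$\prod_{t<t'}\big(1+K'(t,t')\big)\le e^{R(\gamma)}\le C.$$
Hence $\sum_{\gamma'\sim\gamma}\mathbb P(\gamma\text{ and }\gamma'\text{ are open})\le C\,\Sigma\,w(\gamma)$. Summing over $\gamma$ gives $\Delta\le CM$. ∎

## 6. Bootstrapping from both ends

For a small $\eta>0$, put $h_0=1$ and $h_{j+1}=\lceil(1+\eta)h_j\rceil$. Let $J=O(\log n)$ be the first index with $h_J\ge n^3$.

Set $A_0=\{0\}$ and $\sigma_0=0$. Let $\sigma_{j+1}$ be the first round after $\sigma_j$ in which the open arrows from $A_j$ reach at least $h_{j+1}-h_j$ vertices outside $A_j$. Add exactly that many of them, chosen by a fixed rule, to form $A_{j+1}$. Then $|A_j|=h_j$ and $A_j\subseteq I_{\sigma_j}$, and $A_j$ lies within distance $j$ of $0$.

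**Lemma 8.** Fix $r\in(0,1)$ with $r\ge(1-p)e^{-q}$. If $\eta$ is small enough, there is $C_0$ such that
$$\mathbb P(\sigma_j>x)\le C_0^{\,j}\,r^x\qquad\text{for all }j\le J\text{ and all integers }x.$$

*Proof.* Fix a nonempty set $S$ with $|S|<n^3$. Let $X$ be the number of outside vertices reached from $S$ in one round. A vertex $y\notin S$ with $d_y$ neighbors in $S$ is reached with probability
$$1-(1-p/n)^{d_y}(1-qd_y/n)\ge1-e^{-\lambda d_y/n}\ge(1-e^{-\lambda})\,d_y/n.$$
By edge isoperimetry, $\mathbb EX\ge(1-e^{-\lambda})|S|/2$.

Resampling one call changes $X$ by at most $1$. For a caller $y\notin S$, it changes $X$ with probability at most $2d_y/n$. The Efron–Stein inequality gives $\operatorname{Var}X\le2|S|$. So there is a constant $h^*$ such that $\mathbb P(X<\mathbb EX/2)\le r^2$ whenever $|S|\ge h^*$. Take $\eta\le\min\{1/h^*,(1-e^{-\lambda})/4\}$.

If $|S|<h^*$, one new vertex is enough. When $|S|=1$, we have $\mathbb P(X=0)=(1-p)(1-q/n)^n\le r$. When $2\le|S|<h^*$,
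$$\mathbb P(X=0)\le\big((1-p)e^{-q}+o(1)\big)^{|S|}\le r^{3/2}.$$

Thus $\sigma_j$ is stochastically dominated by a sum $g_1+\dots+g_j$ of independent geometric variables. Here $g_1$ has failure probability $r$, and the others have failure probability $r^{3/2}$. Since $\mathbb P(g_1>x)\le r^x$ for every integer $x$, the lemma holds with $C_0=\mathbb E\,r^{-g_2}<\infty$. ∎

Reversing all arrows and the order of the rounds exchanges $p$ and $q$. So we can run the same construction backward from a vertex $v$ and a time $t$, adding independent rounds before round $1$ if necessary. This gives times $\sigma'_j$, and sets $B_j$ of size $h_j$ within distance $j$ of $v$. If $B_j$ contains an informed vertex at time $t-\sigma_j'\ge0$, then $v\in I_t$.

Fix a finite $\rho'\in(0,\rho]$. Since $(1-q)e^{-p}=e^{-\rho}$, Lemma 8 gives
$$\mathbb P(\sigma_j'>x)\le C_0^{\,j}e^{-\rho'x}.\tag{10}$$
We use the same $\eta$ and $C_0$ in both directions.

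For the forward direction, fix $r$ as in Lemma 8 and an integer $D$ with $C_0r^D\le1/2$. For integers $y\ge0$, let
$$\mathcal E_y=\{\sigma_j\le Dj+y\text{ for all }j\le J\}.$$
A union bound gives $\mathbb P(\mathcal E_y^c)\le r^y$.

**Proposition 9.** Fix $\alpha_0>0$. For $|v|=k\ge\alpha_0n$ and integers $x,y\ge0$,
$$\mathbb P\big(\mathcal E_y\cap\{v\notin I_{T(k)+x+y}\}\big)\le Ce^{-\rho'x}+e^{-cn^2}.$$

*Proof.* The function $\theta$ is Lipschitz on $[\alpha_0/2,1]$. So there is an integer constant $D'\ge0$ such that $T(k')\le T(k)+D'j$ whenever $|k'-k|\le2j$ and $j\le J$. Put $D''=D+D'$.

Explore backward from $v$ at time $t=T(k)+x+y$. Let $j^*$ be the largest $j\le J$ with $\sigma_j'+D''j\le x$. The left side increases with $j$. Hence the event $\{j^*=j\}$, and on it the set $B_j$, are determined by the last $x-D''j$ rounds.

The event $\{\sigma_j\le Dj+y\}$, and on it the set $A_j$, are determined by the first $Dj+y$ rounds. Between these two groups of rounds lie $T(k)+D'j$ further rounds, independent of both.

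Condition on the two outer groups, and suppose that both events hold. Match $A_j$ with $B_j$ bijectively. All matched distances lie in $[k-2j,k+2j]$. So we can select
$$M_j=\min\{n^2,\lceil h_j/(4j+1)\rceil\}$$
pairs with a common distance $k'\ge\alpha_0n/2$. Apply Proposition 7, with $\alpha_0/2$ in place of $\alpha_0$, to the first $T(k')$ middle rounds. It shows that $v\notin I_t$ has conditional probability at most $e^{-cM_j}$.

Now $\mathcal E_y\subseteq\{\sigma_j\le Dj+y\}$ and $M_J=n^2$. For $j<J$, (10) gives
$$\mathbb P(j^*=j)\le\mathbb P\big(\sigma'_{j+1}>x-D''(j+1)\big)\le C^{j+1}e^{-\rho'x}.$$
The probability in the statement is therefore at most
$$e^{-\rho'x}\sum_{j<J}C^{j+1}e^{-cM_j}+e^{-cn^2}.$$
The sum is bounded, because $h_j\ge(1+\eta)^j$ and $J=O(\log n)$. ∎

## 7. Proof of Theorem 2

### Upper bound

We show that, for every fixed finite $\rho'\in(0,\rho]$,
$$\mathbb P\big(\mathcal T_n>\beta_n(\rho')+y\big)\le Ce^{-cy}\qquad(y\ge0).\tag{11}$$
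Write $\beta=\beta_n(\rho')$. Then $n\theta(1)\le\beta\le n\theta(1)+(n\log2)/\rho'$. Put $\varepsilon=\theta(1)/8$, and choose $\alpha_0\in(0,1/4)$ with
$$\theta(4\alpha_0)+H(\alpha_0)/\rho'\le\varepsilon.\tag{12}$$

*Vertices with $|v|\ge\alpha_0n$.* Let $y\in[0,n]$ be an integer, and let $t=\lceil\beta\rceil+2y$. Apply Proposition 9 with $x=t-y-T(|v|)\ge0$. Some such vertex is uninformed at time $t$ with probability at most
$$r^y+C\sum_k\binom nke^{-\rho'(\beta+y-n\theta(k/n))}+2^ne^{-cn^2}=r^y+Ce^{-\rho'y}+2^ne^{-cn^2}.$$

*Vertices with $|v|<\alpha_0n$.* There are at most $e^{nH(\alpha_0)}\le e^{\rho'\varepsilon n}$ of these. Fix $z$ with $|z|=\lceil2\alpha_0n\rceil$. Both $d(0,z)$ and $d(z,v)$ lie in $[\alpha_0n,4\alpha_0n]$.

Apply Proposition 9 with $x=\lfloor2\varepsilon n\rfloor$ and $y=\lfloor\varepsilon n\rfloor$ twice. First use it from $0$ to $z$. Then use it from $z$ to every such $v$, restarting at time $\lfloor4\varepsilon n\rfloor$. By (12) and a union bound, all these vertices are informed by time $8\varepsilon n\le\beta$, except with probability $Ce^{-cn}$.

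This proves (11) for $y\le n$. For larger $y$, use $\mathbb P(\mathcal T_n>mt)\le\mathbb P(\mathcal T_n>t)^m$ with $t=\lceil\beta+n\rceil=O(n)$. That inequality follows by restarting from $0$ every $t$ rounds.

### The case $q=1$

Here $\rho=\infty$ and $\kappa(p,q)=\theta(1)$. Taking $\rho'$ arbitrarily large in (11) gives the upper bound. By (4) and Lemma 5(a), the antipode of $0$ is informed by time $T(n)-y$ with probability at most $Ce^{-cy}$. This gives the lower bound.

### The case $q<1$

Write $\beta=\beta_n(\rho)$, $\kappa=\kappa(p,q)$ and $f=\theta+H/\rho$. The function $f$ increases on $[0,1/2]$, and $f'(1-)=-\infty$. So its maximum is attained at some $\alpha_*\in[1/2,1)$, and $\kappa>\theta(1)$. The function $f$ is smooth near $\alpha_*$, and
$$\frac{e^{nH(k/n)}}{n+1}\le\binom nk\le e^{nH(k/n)}.$$
Hence $\beta=\kappa n+O(\log n)$. The upper tail is (11) with $\rho'=\rho$, so only the lower tail remains.

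Since $\theta$ is increasing, the vertices with $|v|\ge n/2$ account for at least half of the sum $\sum_ve^{\rho n\theta(|v|/n)}=e^{\rho\beta}$. Among them, one parity class $\mathcal V$ accounts for at least a quarter of the sum.

Let $y\in[0,\varepsilon'n]$ be an integer, where $\varepsilon'>0$ is a small constant. Put $t=\lfloor\beta\rfloor-2y$ and $t_v=T(|v|)-y$. Since $\kappa>\theta(1)$, we have $0\le t_v\le t$ for all $v\in\mathcal V$.

Let $W_v$ be the event that no arrow into $v$ is open in rounds $t_v+1,\dots,t$. Since $t=O(n)$,
$$\mathbb P(W_v)=\big((1-q)(1-p/n)^n\big)^{t-t_v}\ge ce^{-\rho(t-t_v)}.$$
So $X=\sum_{v\in\mathcal V}\mathbf 1_{W_v}$ satisfies $\mathbb EX\ge ce^{\rho y}$.

Each $W_v$ is an intersection of constraints on individual calls. Distinct $v,v'\in\mathcal V$ are not adjacent, so a call constrained by both events is made by a common neighbor. Such a call satisfies both constraints with probability $1-2p/n\le(1-p/n)^2$. Hence the events $W_v$ have nonpositive covariances, and $\operatorname{Var}X\le\mathbb EX$.

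Let $Y$ count the $v\in\mathcal V$ for which $W_v$ holds and $v\in I_{t_v}$. These two events depend on different rounds. So (4) and Lemma 5(a) give $\mathbb EY\le Ce^{-cy}\,\mathbb EX$. If $\mathcal T_n\le t$, then $X=Y$. Therefore
$$\mathbb P(\mathcal T_n\le t)\le\mathbb P(X\le\mathbb EX/2)+\mathbb P(Y\ge\mathbb EX/2)\le\frac4{\mathbb EX}+Ce^{-cy}\le Ce^{-cy}.$$
Since $\mathcal T_n\ge0$ and $\beta=O(n)$, this extends to all $y\ge0$ after decreasing $c$. ∎

## 8. Proof of Theorem 1

Now $\lambda=\rho=p\le1$. By Theorem 2, it suffices to prove $\beta_n(p)=\kappa n+O(1)$. We first show that $f=\theta+H/p$ satisfies $f''\le-1$ on $(0,1)$.

Use the notation of Lemma 4, and put
$$L=L(s),\qquad\psi=-sL'(s)=\frac{s}{\sinh s\cosh s},\qquad V=s\,\partial_sF.$$
Then $2sL\le\psi\le1$ and $F=s/\lambda+s\tanh s+\alpha\psi$. Moreover,
$$V\ge s/\lambda,\qquad V=\theta+\frac{(1-\alpha)s^2}{\cosh^2s}-\frac{\alpha s^2}{\sinh^2s}\ge\theta-\alpha\psi\,s\coth s.$$
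Differentiating $\theta=F(\alpha,s)$ gives $s'/s=(\theta'-\psi)/V$. Differentiating $\chi\theta'=L$ then gives
$$\chi\theta''=\frac{(\theta'-\psi)^2}{V}-\frac{\theta'^2}{\theta}.\tag{13}$$

*Case $\theta'\ge\psi$.* Put $\zeta=\psi/\theta'=\psi\chi/L\in(0,1]$. The equation $G=0$ reads
$$\theta\chi=s\tanh s-\log\cosh s+\alpha(\psi+L)\ge\alpha(\psi+L).$$
Hence
$$\zeta\theta\ge\alpha\psi(1+\psi/L)\ge\alpha\psi(1+2s)\ge\alpha\psi\,s\coth s\ge\theta-V.$$
So $V\ge(1-\zeta)\theta\ge(1-\zeta)^2\theta$, and (13) gives $\theta''\le0$.

*Case $\theta'<\psi$.* Since $\lambda\le1$,
$$\chi\le\log(1+\coth s)=L+\log(1+\tanh s)\le L+s.$$
So $\psi-\theta'\le1-L/(L+s)\le s/L$. Also $\theta'(\psi-\theta')\le1/4$. Using (13), $V\ge s$ and $1/\chi=\theta'/L$, we get
$$\theta''\le\frac{\theta'(\psi-\theta')^2}{sL}\le\frac1{4L^2}\le\frac94 .$$

Since $H''\le-4$ and $p\le1$, both cases give $f''\le-1$.

It follows that $f(\alpha)\le\kappa-(\alpha-\alpha_*)^2/2$ everywhere. By smoothness, $f(\alpha)\ge\kappa-C(\alpha-\alpha_*)^2$ near $\alpha_*$. For $k/n$ in a small fixed neighborhood of $\alpha_*$, Stirling's formula shows that $\binom nke^{pn\theta(k/n)}$ has order $n^{-1/2}e^{pnf(k/n)}$. These terms sum to order $e^{p\kappa n}$, and the remaining terms are exponentially smaller. Thus $\beta_n(p)=\kappa n+O(1)$. ∎

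## 9. Proof of Theorem 3

We use the standard representation of Richardson's model (see [FP, M1]). Every arrow carries an independent rate-one Poisson clock. A ring infects the head of the arrow if its tail is infected. Starting from $0$, the infection times have the joint law of $(d_W(0,v))_v$.

### Covering time: upper bound

Cut time into intervals of length $h/n$. In each interval, keep only the first ring among the arrows leaving each vertex. Use that ring only if the vertex was infected at the start of the interval. This slower process is exactly push with $p=1-e^{-h}$. So there is a coupling with
$$\mathcal C_n\le(h/n)\,\mathcal T_n.\tag{14}$$
Lemma 4 gives $p\,\kappa(p,0)\le\kappa_R+2p$. By Theorem 1, $\mathcal C_n\le(h/p)(\kappa_R+2p)+o_{\mathbb P}(1)$. Now let $h\to0$.

### Covering time: lower bound

The function $\vartheta$ is increasing and smooth on $(0,1]$. So, as in Section 7, $\vartheta+H$ attains its maximum at some $\alpha\in(0,1)$. Let $k=\lfloor\alpha n\rfloor$, and let $\varepsilon_1>0$ be small. We use the first-moment bound [FP, M2]
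$$\mathbb P(d_W(0,v)\le t)\le(\sinh t)^{|v|}(\cosh t)^{n-|v|}.$$
With probability $1-o(1)$, at least half of the vertices with $|v|=k$ are therefore uninfected at time $\vartheta(\alpha)-\varepsilon_1$.

Independently of the past and of each other, each of them receives no ring in the next $H(\alpha)-\varepsilon_1$ time units with probability $e^{-n(H(\alpha)-\varepsilon_1)}$. Since $\binom nk=e^{nH(\alpha)+o(n)}$, one of them receives none with probability $1-o(1)$. Thus $\mathbb P(\mathcal C_n\ge\kappa_R-2\varepsilon_1)\to1$.

### Diameter: upper bound

We first prove the following bound for push:
$$\mathbb P\big(\mathcal T_n>\kappa(p,0)\,n+x\big)\le n^Ce^{-px}\qquad(0\le x\le n/p).\tag{15}$$
For push, Lemma 8 holds in both directions with $r=e^{-p}$. Take $\varepsilon$ and $\alpha_0$ as in (12), with $\rho'=p$.

Let $|v|=k\ge\alpha_0n$, and let $x\ge0$ be an integer. Explore backward from $v$ at time $t=T(k)+D'J+x$. We have $\mathbb P(\sigma_J>x)\le C^Je^{-px}$. For $0\le i\le x$, independence of disjoint groups of rounds gives
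$$\mathbb P(\sigma_J=i,\ \sigma_J'>x-i)\le C^Je^{-px}.$$
On the event $\{\sigma_J=i,\ \sigma_J'\le x-i\}$, there are $T(k)+D'J$ unexposed middle rounds. As in Proposition 9, the event $v\notin I_t$ then has conditional probability at most $e^{-cn^2}$.

Let $\mathcal T(v)$ be the time at which $v$ is informed. Since $J=O(\log n)$, we obtain, for every fixed $B$,
$$\mathbb P\big(\mathcal T(v)>n\theta(k/n)+x\big)\le n^Ce^{-px}\qquad(0\le x\le Bn).$$

If $|v|<\alpha_0n$, route through the vertex $z$ of Section 7. By the strong Markov property, $\mathcal T(v)$ is dominated by a sum of two independent times of the kind just bounded. Convolution gives $\mathbb P(\mathcal T(v)>2\varepsilon n+x)\le n^Ce^{-px}$ in the same range.

Now $\theta+H/p\le\kappa(p,0)$ and $2\varepsilon+H(\alpha_0)/p\le\kappa(p,0)$. A union bound over $v$ proves (15).

For small $h$, take $x=(\log2+p)n/p$ in (15) and use (14). This gives
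$$\mathbb P\big(\mathcal C_n>(h/p)(\kappa_R+\log2+3p)\big)=o(2^{-n}).$$
Take a union bound over the $2^n$ sources, and then let $h\to0$.

### Diameter: lower bound

Let $b=\log2-\varepsilon_1$. Call a vertex $u$ with $|u|$ even *slow* if all its incident edges have length greater than $b$. The number $X$ of slow vertices is $\mathrm{Bin}(2^{n-1},e^{-bn})$. Its mean tends to infinity, so $X/\mathbb EX\to1$ in probability.

Condition on $u$ being slow, and subtract $b$ from its incident edges. By memorylessness, this restores the original law of the lengths. It also lowers the distance from $u$ to every other vertex by exactly $b$. So the expected number of slow $u$ with $\max_vd_W(u,v)<b+\kappa_R-\varepsilon_1$ is
$$\mathbb EX\cdot\mathbb P(\mathcal C_n<\kappa_R-\varepsilon_1)=o(\mathbb EX).$$
By Markov's inequality, with probability $1-o(1)$ some slow vertex is not of this kind. Hence $\mathcal D_n\ge\kappa_R+\log2-2\varepsilon_1$ with probability $1-o(1)$. ∎
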